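\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Cx}{\mathbb{C}^\times}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\omf}{{\omega_F}}
\newcommand{\omg}{{\omega_G}}
\newcommand{\omx}{{\omega_\times}}
\newcommand{\omq}{{\omega_{\times/\Omega_0}}}
\newcommand{\jx}{j_{\gamma_\times,\theta_H}^*}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A Short Proof of the Factorization Theorem for\\
Norm-Multiplicative Homomorphisms of Beurling Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
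\maketitle

\begin{abstract}
{\small Kroeker, Stephens, Stokke and Yee characterized the norm-multiplicative
homomorphisms $\vp:\LL^1(\omf)\to\M(\omg)$ with $\|\vp(\delta_e)\|_\omg=1$ as
products of three basic homomorphisms. We give a short proof of their theorem,
for arbitrary locally compact groups and continuous weights. The original proof
rests on the structure theory of idempotent measures and of contractive groups
of measures. We replace that theory with one application of the equality case
of the Cauchy--Schwarz inequality in $L^2(G)$.

\smallskip
\noindent{\em Primary MSC codes:} 43A20, 43A10, 43A22}
\end{abstract}

\section{Introduction}

We fix locally compact groups $F$ and $G$ with continuous weights $\omf$ and
$\omg$. We write $\LL^1(\omf)$ for the Beurling group algebra of $F$,
$\M(\omg)$ for the Beurling measure algebra of $G$, and $M(G)$ for the ordinary
measure algebra.

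Cohen \cite{Coh} determined the homomorphisms $L^1(F)\to M(G)$ for abelian $F$
and $G$. For general groups, Greenleaf \cite{Gre} determined the contractive
ones, and Stokke \cite{Sto1} wrote each of these as a product of basic
homomorphisms. Kroeker, Stephens, Stokke and Yee \cite{KSSY} then introduced the
norm-multiplicative homomorphisms $\LL^1(\omf)\to\M(\omg)$. Their main result,
\cite[Theorem 4.11]{KSSY}, extends Stokke's factorization to this setting, and
their descriptions of positive homomorphisms and of isomorphisms are derived
from it.

The proof in \cite{KSSY} has several layers. It uses a weighted form of Pym's
theorem on positive idempotents \cite{Pym}, a study of the identity
$|\mu*\nu|=|\mu|*|\nu|$, and Greenleaf's classifications of norm-one idempotents
and of contractive subgroups of $M(G)$. To these it adds the proof of Stokke's
theorem on the topology of such subgroups, further results from
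\cite[Section 5]{Sto1}, and a proposition on compositions of norm-multiplicative
homomorphisms. Spronk \cite[Section 3]{Spr} shortened the topological step for
contractive groups by a compactness argument, but that argument works with
bounded scalars; see \cite[Remark 3.9]{KSSY}.

Our proof uses none of these results. Let $\mu$ belong to a norm-multiplicative
group of measures with identity $\iota$. Convolution by $\mu/\|\mu\|$ is then
isometric on $\iota*L^2(G)$. Since this operator is an average of unitaries, the
unitaries being averaged must all agree on that subspace, and so $\mu$ is a
multiple of $\delta_s*\iota$ for every $s$ in its support. We prove this in
Section 2 and read off the form of $\iota$ by taking $\mu=\iota$. In Section 3,
the normality needed for the factorization comes from the normality of a kernel,
and the continuity comes from testing against two functions. Section 4 contains
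the main theorem. The weights cause little extra work, because a
norm-multiplicative group lies in $M(G)$ by definition.

The statements in Sections 2 and 3 are essentially known, and the groups
$\Omega_\rho$, $\Omega_\Gamma$ and the basic homomorphisms are taken from
\cite{Gre,Sto1,KSSY}. Our contribution is the proof. Its method also has
precedents. Unitary representations were applied to idempotent probabilities by
Kawada and It\^o \cite{Kaw-Ito} and by Loynes \cite{Loy}, and strict convexity
was applied to norm-one idempotents in group rings by Rudin and Schneider
\cite{Rud-Sch}. Spronk \cite{Spr} views groups of measures as partial isometries
on $L^2(G)$. Neufang, Salmi, Skalski and Spronk \cite{NSSS} recover the polar
decomposition of a contractive measure from a norming fixed point. Lemma
\ref{key} applies such an equality argument to every member of the group, and
not only to its identity.

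\subsection*{Preliminary results and notation}

The identity of a group is $e$, the support of a measure $\mu$ is $\s(\mu)$, and
$m_K$ is the Haar probability measure of a compact group $K$. The algebra $M(G)$,
called $\M_r(G)$ in \cite{KSSY}, has the total variation norm $\|\cdot\|$. We use
two textbook facts \cite{Hew-Ros}. First, a locally compact group with finite
Haar measure is compact. Second, left convolution is a faithful contractive
representation of $M(G)$ on $L^2(G)$, in which $s\mapsto\delta_s$ acts as a
strongly continuous unitary representation and
\[
(\mu*\xi\mid\eta)=\int(\delta_s*\xi\mid\eta)\,d\mu(s)\qquad(\xi,\eta\in L^2(G)).
\]

A \emph{weight} on $G$ is a continuous submultiplicative function
$\om:G\to(0,\infty)$ with $\om(e)=1$. The following basic properties of Beurling
algebras can be found in \cite{Sto2}. The space $\M(\om)$ consists of the complex
Radon measures $\nu$, possibly unbounded, for which $\om\nu\in M(G)$. It is a
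Banach algebra under convolution with norm $\|\nu\|_\om=\|\om\nu\|$, and its
compactly supported members are dense. It is the dual of
$C_0(\om^{-1})=\om\,C_0(G)$, in which $C_c(G)$ is dense, under the pairing
$\la\nu,\psi\ra=\int\psi\,d\nu$. The absolutely continuous measures form a closed
ideal $\LL^1(\om)$, and $s\mapsto f*\delta_s$ is norm continuous for each
$f\in\LL^1(\om)$. The seminorms $\nu\mapsto\|f*\nu\|_\om$, $f\in\LL^1(\om)$,
define the (left) \emph{strict} topology.

A bounded homomorphism $\vp:\LL^1(\omf)\to\M(\omg)$ has a unique
strict-to-weak$^*$ continuous extension to $\M(\omf)$, and this extension is a
homomorphism of the same norm \cite[Corollary 2.12]{Sto2}. We call it $\vp$ as
well. It is needed already to state the main theorem, since it gives meaning to
$\vp(\delta_x)$. The following integral formula is standard; compare \cite{Gre}.

\begin{lem}\label{integral}
Let $\vp:\LL^1(\omf)\to\M(\omg)$ be a bounded homomorphism and let
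$\psi\in C_c(G)$. Then $x\mapsto\la\vp(\delta_x),\psi\ra$ is continuous, and for
compactly supported $\nu$,
\begin{equation}\label{eq:integral}
\la\vp(\nu),\psi\ra=\int_F\la\vp(\delta_x),\psi\ra\,d\nu(x).
\end{equation}
In particular, the measures $\vp(\delta_x)$ determine $\vp$.
\end{lem}

\begin{proof}
For $f\in\LL^1(\omf)$, the map $x\mapsto f*\delta_x$ is norm continuous and
$f*\nu=\int f*\delta_x\,d\nu(x)$. Hence $x\mapsto\delta_x$ is strictly
continuous, and $\nu$ is the strict limit of the Riemann sums
$\sum_j\nu(A_j)\delta_{x_j}$, taken over finite Borel partitions $(A_j)$ of
$\s(\nu)$ with $x_j\in A_j$. Now apply the strictly continuous functional
$\la\vp(\cdot),\psi\ra$.
\end{proof}

\section{Norm-one idempotents in $M(G)$}

In this section, $\iota$ is an idempotent in $M(G)$ with $\|\iota\|=1$.

\begin{lem}\label{key}
Suppose that $\mu,\nu\in M(G)$ have norm one, $\mu*\iota=\mu$ and
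$\nu*\mu=\iota$. Then there is a continuous function $u:\s(\mu)\to\T$ such that
$u\mu=|\mu|$ and
\[
\delta_s*\iota=u(s)\,\mu\qquad(s\in\s(\mu)).
\]
\end{lem}

\begin{proof}
Let $\xi$ be a unit vector in the nonzero space $E=\iota*L^2(G)$. Since
$\xi=\nu*\mu*\xi$, we have $\|\mu*\xi\|_2=1$. The continuous function
$u_\xi(s)=(\delta_s*\xi\mid\mu*\xi)$ therefore satisfies
\[
|u_\xi|\le1\qquad\text{and}\qquad\int u_\xi\,d\mu=\|\mu*\xi\|_2^2=1.
\]
Write $\mu=h|\mu|$ with $|h|=1$. Then $u_\xi h$ has modulus at most $1$ and mean
$1$ for the probability measure $|\mu|$, so $u_\xi=\overline h$ almost
everywhere. By continuity, the restriction $u$ of $u_\xi$ to $\s(\mu)$ has
modulus one and does not depend on $\xi$. Also $u\mu=|\mu|$.

Fix $s\in\s(\mu)$. The unit vectors $\delta_s*\xi$ and $\mu*\xi$ have inner
product $u(s)\in\T$, so $\delta_s*\xi=u(s)\,\mu*\xi$. This holds for every unit
vector of $E$. Thus $\delta_s*\iota-u(s)\,\mu*\iota$ annihilates $L^2(G)$ and
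must be zero.
\end{proof}

The first assertion below is Greenleaf's \cite[Theorem 2.1.4]{Gre}; for positive
$\iota$ it is due to \cite{Kaw-Ito,Loy,Pym}.

\begin{prop}\label{idem}
The set $K=\s(\iota)$ is a compact subgroup of $G$, and $\iota=\rho m_K$ for a
continuous homomorphism $\rho:K\to\T$. Moreover,
\[
\{(\alpha,s)\in\Cx\times G:\alpha\delta_s*\iota=\iota\}
=\Omega_\rho:=\{(\rho(k),k):k\in K\}.
\]
\end{prop}

\begin{proof}
Lemma \ref{key} with $\mu=\nu=\iota$ gives $\delta_k*\iota=u(k)\iota$ for
$k\in K$. Comparing supports, we get $kK=K$. Hence $K^{-1}K=K$, so $K$ is a
closed subgroup, and the same identity shows that $u$ is multiplicative.
Comparing total variations, we see that $|\iota|$ is a left-invariant probability
measure on $K$. So $K$ is compact, $|\iota|=m_K$, and $\iota=\rho m_K$ with
$\rho=\overline u$. Finally, $\alpha\delta_s*\iota=\iota$ forces $sK=K$, that is,
$s\in K$; and for $s\in K$ it says exactly that $\alpha u(s)=1$.
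\end{proof}

\begin{cor}\label{weight}
For a weight $\om$ on $G$, we have $\|\iota\|_\om=1$ if and only if $\om\equiv1$
on $K$.
\end{cor}

\begin{proof}
For $k\in K$ we have $\om(k)\ge\om(k^n)^{1/n}\ge(\min_K\om)^{1/n}\to1$. Thus
$\om$ is continuous and at least $1$ on $K$, while
$\|\iota\|_\om=\int_K\om\,dm_K$.
\end{proof}

\begin{remark}\label{cosets}
A weight $\om$ that equals $1$ on a subgroup $N$ is constant on left cosets of
$N$, because $\om(sk)\le\om(s)\le\om(sk)\om(k^{-1})=\om(sk)$ for $k\in N$ (as in
\cite[Remark 2.3]{KSSY}). Consequently, if $\om\equiv1$ on $K$, then
\begin{equation}\label{eq:norms}
\|\alpha\delta_s*\iota\|=|\alpha|\quad\text{and}\quad
\|\alpha\delta_s*\iota\|_\om=|\alpha|\,\om(s)\qquad(\alpha\in\Cx,\ s\in G).
\end{equation}
\end{remark}

\section{Norm-multiplicative subgroups}

\begin{dfn}[\cite{KSSY}]
An \emph{NM-subgroup} of $M(G)$ is a set $\Gamma\ne\{0\}$ of measures that is a
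group under convolution and satisfies $\|\mu*\nu\|=\|\mu\|\|\nu\|$ for all
$\mu,\nu\in\Gamma$. Its \emph{support} $\s(\Gamma)$ is the closure of
$\bigcup_{\mu\in\Gamma}\s(\mu)$.
\end{dfn}

The identity $\iota$ of such a group need not be $\delta_e$, but it has norm one,
so Section 2 applies to it. We give $\Gamma$ the topology of pointwise
convergence on $C_c(G)$.

\begin{thm}\label{groups}
Let $\Gamma$ be an NM-subgroup of $M(G)$ with identity $\iota=\rho m_K$, and put
$H=\s(\Gamma)$.
\begin{itemize}
\item[(i)] If $\mu\in\Gamma$ and $s\in\s(\mu)$, then $\mu=\alpha\delta_s*\iota$
for some $\alpha\in\Cx$.
\item[(ii)] $H$ is a closed subgroup of $G$, $\Omega_\rho$ is a compact normal
subgroup of $\Cx\times H$, and
\[
q:\Gamma\to(\Cx\times H)/\Omega_\rho:\ \alpha\delta_s*\iota\mapsto(\alpha,s)\Omega_\rho
\]
is a well-defined homomorphism.
\item[(iii)] The map $q$ is continuous at $\iota$.
\end{itemize}
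\end{thm}

\begin{proof}
(i) Apply Lemma \ref{key} to the norm-one measures $\mu/\|\mu\|$ and
$\|\mu\|\,\mu^{-1}$.

\smallskip
\noindent(ii) For $g=(\alpha,s)\in\Cx\times G$ write $[g]=\alpha\delta_s$, and
let $\Omega_\Gamma=\{g:[g]*\iota\in\Gamma\}$. If $[g]*\iota=\mu\in\Gamma$, then
\[
[g]*\nu=[g]*\iota*\nu=\mu*\nu\qquad(\nu\in\Gamma).
\]
For $g'\in\Omega_\Gamma$, the choice $\nu=[g']*\iota$ gives
$[gg']*\iota=\mu*\nu$. The choice $\nu=\mu^{-1}$ gives
$[g^{-1}]*\iota=\mu^{-1}$. Thus $\Omega_\Gamma$ is a group and
$g\mapsto[g]*\iota$ is a homomorphism $\Omega_\Gamma\to\Gamma$. It is onto by
(i), and its kernel is the compact group $\Omega_\rho$ by Proposition \ref{idem}.
The map $q$ is the inverse of the induced isomorphism
$\Omega_\Gamma/\Omega_\rho\to\Gamma$.

By (i), and because $s\in sK=\s(\alpha\delta_s*\iota)$, the projection of
$\Omega_\Gamma$ to $G$ is $\bigcup_{\mu\in\Gamma}\s(\mu)$. Its closure $H$ is
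therefore a group. The normalizer of $\Omega_\rho$ is closed, and it contains
both $\Omega_\Gamma$ and the central subgroup $\Cx\times\{e\}$. Hence it contains
$\Cx\times H$.

\smallskip
\noindent(iii) Let $V\times U$ be an open neighbourhood of $(1,e)$ in
$\Cx\times G$, and let $W$ be a neighbourhood of $1$ in $\Cx$ with
$WW^{-1}\subseteq V$. Choose $\psi_0\in C_c(G)$ with $\la\iota,\psi_0\ra=1$. The
function $v(s)=\la\delta_s*\iota,\psi_0\ra$ is continuous and $v(e)=1$, so after
shrinking $U$ we have $v(U)\subseteq W$. As $e\in\s(\iota)$, there is
$\psi_1\in C_c(G)$ that vanishes off $U$ and has $\la\iota,\psi_1\ra\ne0$. The
conditions
\[
\la\mu,\psi_0\ra\in W\qquad\text{and}\qquad\la\mu,\psi_1\ra\ne0
\]
define a neighbourhood of $\iota$ in $\Gamma$. For $\mu$ in this neighbourhood,
the second condition provides a point $s\in\s(\mu)\cap U$. By (i),
$\mu=\alpha\delta_s*\iota$, and the first condition gives
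$\alpha=\la\mu,\psi_0\ra/v(s)\in V$. Thus $q(\mu)$ has a representative in
$V\times U$.
\end{proof}

\section{Norm-multiplicative homomorphisms}

\begin{dfn}[\cite{KSSY}]
A bounded homomorphism $\vp:\LL^1(\omf)\to\M(\omg)$ is an
\emph{NM-homomorphism} when $\Gamma_\vp=\{\vp(\delta_x):x\in F\}$ lies in $M(G)$
and is an NM-subgroup of it.
\end{dfn}

\subsection{The basic homomorphisms}

For a closed subgroup $H$ of $G$, give $\Cx\times H$ the weight
$\omx(\alpha,s)=|\alpha|\,\omg(s)$, and let $\gamma_\times$ and $\theta_H$ be its
two coordinate projections. Let $\Omega_0$ be a compact normal subgroup of
$\Cx\times H$ on which $\omx\equiv1$. By Remark \ref{cosets},
$\omq(g\Omega_0)=\omx(g)$ defines a weight on the quotient. Finally, let
$\theta:F\to(\Cx\times H)/\Omega_0$ be a continuous homomorphism with
\[
L_\theta:=\sup_{x\in F}\frac{\omq(\theta(x))}{\omf(x)}<\infty.
\]
We call such a triple $(H,\Omega_0,\theta)$ \emph{admissible}. The associated
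basic maps of \cite{KSSY},
\[
\M(\omf)\xrightarrow{\ j_\theta^*\ }\M(\omq)
\xrightarrow{\ S_{\Omega_0}^*\ }\M(\omx)
\xrightarrow{\ \jx\ }\M(\omg),
\]
are given on compactly supported continuous functions $\psi$ by
\begin{gather*}
\la j_\theta^*\nu,\psi\ra=\int\psi\circ\theta\,d\nu,\qquad
\la S_{\Omega_0}^*\nu,\psi\ra=\int S_{\Omega_0}\psi\,d\nu,\\
\la\jx\nu,\psi\ra=\int\alpha\,\psi(s)\,d\nu(\alpha,s),
\end{gather*}
where $S_{\Omega_0}\psi(g\Omega_0)=\int\psi(gk)\,dm_{\Omega_0}(k)$. If $|\psi|$
is at most the weight of the target, the three integrands are bounded in modulus
by $L_\theta\,\omf$, $\omq$ and $\omx$ respectively. So the maps are well defined,
$\|j_\theta^*\|\le L_\theta$, and the other two are contractions.

Each map sends compactly supported measures to compactly supported measures. For
these, a cut-off shows that the defining formula holds for every continuous
$\psi$, and Fubini's theorem shows that convolution is preserved. For the outer
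maps this uses only that $\theta$, $\gamma_\times$ and $\theta_H$ are
homomorphisms. For the middle one it uses
\[
\int\psi(gkg'k')\,dm_{\Omega_0}(k')=S_{\Omega_0}\psi(gg'\Omega_0)\qquad(k\in\Omega_0),
\]
which holds because $\Omega_0$ is normal. By density, all three maps are
homomorphisms.

\begin{prop}\label{basic}
Let $(H,\Omega_0,\theta)$ be admissible, and put
$\Phi=\jx\circ S_{\Omega_0}^*\circ j_\theta^*$ and $\iota_0=\jx(m_{\Omega_0})$.
Then $\Phi$ is the strict-to-weak$^*$ continuous extension of its restriction to
$\LL^1(\omf)$, and
\begin{equation}\label{eq:points}
\Phi(\delta_x)=\alpha\delta_s*\iota_0\qquad\text{whenever }\theta(x)=(\alpha,s)\Omega_0.
\end{equation}
\end{prop}

\begin{proof}
Given $\psi\in C_c(G)$, let $\tilde\psi(\alpha,s)=\alpha\psi(s)$ and
$w=(S_{\Omega_0}\tilde\psi)\circ\theta$. Then $w$ is continuous on $F$, and
composing the three defining formulas gives $\la\Phi(\nu),\psi\ra=\int w\,d\nu$
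for compactly supported $\nu$. If $\theta(x)=(\alpha,s)\Omega_0$, then
\[
w(x)=\int_{\Omega_0}\alpha\beta\,\psi(st)\,dm_{\Omega_0}(\beta,t)
=\la\alpha\delta_s*\iota_0,\psi\ra,
\]
which proves (\ref{eq:points}). Let $\vp$ be the extension of
$\Phi|_{\LL^1(\omf)}$. By (\ref{eq:integral}), the continuous functions $w$ and
$x\mapsto\la\vp(\delta_x),\psi\ra$ have the same integral against every
$f\in C_c(F)$, so they are equal. By (\ref{eq:integral}) again, $\vp=\Phi$ on
compactly supported measures, and hence on $\M(\omf)$.
\end{proof}

\subsection{The main theorem and a corollary}

\begin{thm}[{\cite[Theorem 4.11]{KSSY}}]\label{main}
For a map $\vp:\LL^1(\omf)\to\M(\omg)$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $\vp$ is an NM-homomorphism with $\|\vp(\delta_e)\|_\omg=1$;
\item[(ii)] $\vp$ is an NM-homomorphism, and $\omg$ equals $1$ on the support of
$\vp(\delta_e)$;
\item[(iii)] $\vp\ne0$, and $\vp=\jx\circ S_{\Omega_0}^*\circ j_\theta^*$ for
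some admissible triple $(H,\Omega_0,\theta)$.
\end{itemize}
Every factorization in {\rm(iii)} satisfies $\|\vp\|=\|j_\theta^*\|=L_\theta$.
One may choose $H=\s(\Gamma_\vp)$ and $\Omega_0=\Omega_\rho$, where
$\vp(\delta_e)=\rho m_K$.
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii) Apply Corollary \ref{weight} to the identity
$\iota=\vp(\delta_e)$ of $\Gamma_\vp$.

\smallskip
\noindent(ii) $\Rightarrow$ (iii) Since $\Gamma_\vp\ne\{0\}$, we have $\vp\ne0$.
Take $\iota=\rho m_K$, $H$ and $q$ from Theorem \ref{groups} for
$\Gamma=\Gamma_\vp$, and put
\[
\Omega_0=\Omega_\rho,\qquad\theta(x)=q(\vp(\delta_x)).
\]
Then $\omx\equiv1$ on $\Omega_0$, because $\omg\equiv1$ on $K$. The homomorphism
$\theta$ is continuous at $e$ by Lemma \ref{integral} and Theorem
\ref{groups}(iii), so it is continuous. If $\theta(x)=(\alpha,s)\Omega_0$, then
$\vp(\delta_x)=\alpha\delta_s*\iota$, and (\ref{eq:norms}) gives
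\[
\omq(\theta(x))=|\alpha|\,\omg(s)=\|\vp(\delta_x)\|_\omg\le\|\vp\|\,\omf(x).
\]
Thus $(H,\Omega_0,\theta)$ is admissible. The measure $m_{\Omega_\rho}$ is the
image of $m_K$ under the isomorphism $k\mapsto(\rho(k),k)$, so
$\iota_0=\rho m_K=\iota$. By (\ref{eq:points}), $\Phi(\delta_x)=\vp(\delta_x)$
for all $x$. Lemma \ref{integral} and Proposition \ref{basic} now give
$\Phi=\vp$.

\smallskip
\noindent(iii) $\Rightarrow$ (i) By Proposition \ref{basic}, $\vp$ is a bounded
homomorphism with extension $\Phi$, so $\iota_0=\vp(\delta_e)$ is idempotent. It
is nonzero because $\vp\ne0$. As $\Omega_0$ is a compact group, it lies in
$\T\times H$. Hence $\|\iota_0\|\le1$, and so $\|\iota_0\|=1$. Moreover
$\omg\equiv1$ on $\theta_H(\Omega_0)$, which contains $\s(\iota_0)$. For
$\theta(x)=(\alpha,s)\Omega_0$, formulas (\ref{eq:norms}) and (\ref{eq:points})
therefore give
\[
\|\vp(\delta_x)\|=|\alpha|\qquad\text{and}\qquad
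\|\vp(\delta_x)\|_\omg=\omq(\theta(x)).
\]
Since $\theta$ is a homomorphism, the first identity shows that $\Gamma_\vp$ is
an NM-subgroup of $M(G)$. The second gives $\|\vp(\delta_e)\|_\omg=1$, and also
\[
L_\theta=\sup_{x\in F}\frac{\|\vp(\delta_x)\|_\omg}{\omf(x)}
\le\|\vp\|\le\|j_\theta^*\|\le L_\theta.\qedhere
\]
\end{proof}

\begin{remark}
1. The condition $\vp\ne0$ is not written in statement (iii) of
\cite[Theorem 4.11]{KSSY}, but it is needed there. With $\omf\equiv1$,
$\Omega_0=\{\pm1\}\times\{e\}$ and $\theta$ trivial, we get $\iota_0=0$ and
$\Phi=0$, for which (i) fails. Both (i) and (ii) imply $\vp\ne0$, so nothing else
is affected.

\smallskip
\noindent2. The original argument invokes weak$^*$-continuity of $\jx$
\cite[Lemma 4.8]{KSSY}. This property fails: the measures $n^{-1}\delta_{(n,e)}$
tend weak$^*$ to $0$ in $\M(\omx)$, and all are mapped to $\delta_e$. Proposition
\ref{basic} supplies the continuity of the composite map without it.
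\end{remark}

The factorization of contractive homomorphisms \cite[Theorem 5.11]{Sto1} is now
obtained without appeal to \cite{Gre} or \cite{Sto1}; compare
\cite[Corollary 4.15]{KSSY}.

\begin{cor}
A nonzero bounded homomorphism $\vp:L^1(F)\to M(G)$ is contractive if and only if
it is an NM-homomorphism. In that case it factors as in Theorem \ref{main}, with
$\theta$ taking values in $(\T\times H)/\Omega_0$.
\end{cor}

\begin{proof}
If $\|\vp\|\le1$, then
$1\le\|\vp(\delta_e)\|\le\|\vp(\delta_x)\|\,\|\vp(\delta_{x^{-1}})\|$ forces
every $\vp(\delta_x)$ to have norm one, so $\vp$ is an NM-homomorphism.
Conversely, an NM-homomorphism satisfies condition (ii) of Theorem \ref{main},
since the weights are trivial. Then $\omq\circ\theta$ is a bounded homomorphism
into $(0,\infty)$, so it is identically $1$. Hence $\theta$ maps into
$(\T\times H)/\Omega_0$ and $\|\vp\|=L_\theta=1$.
\end{proof}

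\end{document}
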